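# Localization down to the percolation frequency and late onset of the Debye spectrum in random elastic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomly placed masses joined by springs whose stiffness decays exponentially with distance, in dimension $d\ge2$. For a small density parameter $\varepsilon$, percolation arguments suggest that one frequency, $\omega_c=e^{-r_c/2\varepsilon}$, marks both the end of localization and the start of the Debye spectrum. We prove that there are two distinct scales. Anderson localization holds down to $\omega_c$ on the exponential scale, and in two dimensions down to a power of $1/\varepsilon$ times $\omega_c$. The threshold is sharp: below it the spatial range of the modes is exponentially large in $1/\varepsilon$. There a plane wave puts only part of its spectral weight on the sound branch, and this part equals the percolation probability. The density of states is not of Debye form near $\omega_c$. It converges to the density of percolation clusters, and the Debye exponent first appears at $\ln\omega_D\sim-a_d\,\varepsilon^{-d/(d-1)}$, with an explicit constant $a_d$. Whether the modes below $\omega_c$ are infinitely extended remains open.

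## I. Introduction

A disordered solid carries sound at long wavelengths and can trap vibrations at short ones. Its thermal properties depend on where one behavior gives way to the other, and on how many modes lie on each side. Both questions are hard when the spring constants span many orders of magnitude, because there is then no ordered solid to expand around.

Amir, Krich, Vitelli, Oreg and Imry [1] addressed them in a network with exponentially decaying springs. Using critical path analysis [2], coarse graining and numerics, they predicted a localization threshold $\omega^*$ equal to $\omega_c$ times a power of $\varepsilon$. They expected a Debye spectrum below $\omega^*$, containing a vanishing fraction of the modes. Above $\omega^*$ they used the density of states found in Ref. [3].

Related networks have been treated by real-space renormalization [3,4] and, recently, by numerical diagonalization [5]. Rigorous work concerns mainly the zero-frequency limit of the associated hopping problem, where diffusion [6] and the percolation exponent of the conductivity [7] are established. Localization has been proved near spectral edges for acoustic media [8] and for Poisson potentials [9]. Recent preprints report complete localization in $d=2$, and extended states in $d\ge3$, for the lattice Anderson model with independent site energies [10]. The present network has neither a lattice nor independent matrix elements, and the frequencies of interest lie deep inside its spectrum. We know of no published proof of localization for it.

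Here we determine both scales rigorously. Section II defines the model. Section III gives the density of states and shows that the Debye regime begins far below $\omega^*$. Sections IV and V contain the main result: the first proves localization down to the percolation frequency, and the second shows that sound appears immediately below it. Section VI discusses the physical consequences. The longer technical steps are in three appendices.

## II. The model

Unit masses occupy a Poisson process $X$ of unit density in $\mathbb R^d$, $d\ge2$. The springs have range $\varepsilon$, and we write $\beta=1/\varepsilon\ge1$. With $K_{xy}=e^{-\beta|x-y|}$, the dynamical matrix and the elastic energy are

$$
(Hu)(x)=\sum_{y\ne x}K_{xy}[u(x)-u(y)],\qquad \mathcal E(u)=\tfrac12\sum_{x,y}K_{xy}|u(x)-u(y)|^2. \tag{1}
$$

This is the model of Ref. [1], with no cutoff on the springs. The operator $H$ is essentially self-adjoint on finitely supported vectors [11]. We label the spectrum by a length $r$,

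$$
\lambda=\omega^2=e^{-\beta r}. \tag{2}
$$

Let $\Lambda_L(z)=z+[-L,L]^d$ and $\Lambda_L=\Lambda_L(0)$. For a cube $\Lambda$, let $n(\Lambda)$ be the number of masses in it, and let $H_\Lambda$ keep only those masses and the springs between them. Disjoint cubes give independent matrices, and $H_{\Lambda_M}\to H$ in the strong resolvent sense as $M\to\infty$. The symbols $\mathbb P_0,\mathbb E_0$ refer to $X$ with a mass added at the origin. The constants $C,c>0$ never depend on $\beta$, and $V_d$ is the volume of the unit ball.

The $r$-graph joins masses at distance at most $r$. Let $\mathcal C_r$ be the cluster of the origin, $D_r$ its diameter, and $X_r^\infty$ the set of masses in infinite clusters. The percolation probability and the cluster density are

$$
\theta(r)=\mathbb P_0(|\mathcal C_r|=\infty),\qquad \kappa(r)=\mathbb E_0\,|\mathcal C_r|^{-1}.
$$

The critical radius $r_c$ is called $P_d$ in Ref. [1], and $\omega_c=e^{-\beta r_c/2}$. We use the following facts.

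**(P1)** For $r<r_c$, $\mathbb P_0(D_r>t)$ decays exponentially in $t$ [12,13].

**(P2)** For $r>r_c$, $\theta$ is positive and continuous [12]. Fix $a>0$. Outside an event of probability $Ce^{-ct}$, the $r$-graph restricted to a cube of side $t$ has a component that comes within $r$ of every face, and all its other components have diameter below $at$ [14].

**(P3)** As $r\to\infty$, $1-\theta(r)=(1+o(1))e^{-V_dr^d}$ [15].

**(P4)** For $d=2$ there is $\alpha\in(0,1)$ such that, for small $\delta>0$,

$$
\mathbb P_0(D_{r_c-\delta}>t)\le C\exp(-c\,\delta\,t^\alpha). \tag{3}
$$

The last fact combines two published bounds. At fixed radius and density $\gamma$, let $f_n(\gamma)$ be $\gamma$ times the probability that the origin is connected to the outside of $\Lambda_n$. Reference [13] proves $f_n'\ge c\,nf_n/\sum_{j<n}f_j$ on compact ranges of positive densities. Theorem 1.3 of Ref. [16] gives $f_n\le Cn^{-\alpha}$ at the critical density, and hence below it. Thus $(\ln f_n)'\ge cn^\alpha$ in the subcritical range. Integrating and rescaling gives Eq. (3).

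## III. Density of states and onset of the Debye regime

Let $N(\lambda)=\mathbb E_0[\mathbf 1_{[0,\lambda]}(H)]_{00}$ be the fraction of modes with $\omega^2\le\lambda$.

**Theorem 1.** *(a) For fixed $r>0$, $N(e^{-\beta r})\to\kappa(r)$ as $\varepsilon\to0$.*

*(b) As $r\to\infty$, uniformly in $\varepsilon\le1$,*

$$
\ln N(e^{-\beta r})=-(1+o(1))\min\Big\{V_dr^d,\ \frac{d\,r}{2\varepsilon}\Big\}. \tag{4}
$$

The second entry of the minimum is $d\ln(1/\omega)$, which is the Debye law. It is the smaller one only when $r>r_D=(d/2V_d\varepsilon)^{1/(d-1)}$. The Debye regime therefore begins at

$$
\ln\omega_D\sim-\frac12\Big(\frac d{2V_d}\Big)^{1/(d-1)}\varepsilon^{-d/(d-1)}. \tag{5}
$$

In two dimensions this is $-1/(2\pi\varepsilon^2)$, whereas $\ln\omega_c$ is only of order $-1/\varepsilon$. At $r=a\,r_D$ with $a<1$, Eq. (4) gives $N=\omega^{da^{d-1}+o(1)}$, far above the Debye value.

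Part (a) shows that the fraction of modes below $\omega^*$ tends to $\kappa(r_c)>0$, so it does not vanish as the Debye count of Ref. [1] would imply. It also replaces the formula $e^{-V_dr^d/2}$ of Ref. [3]. That formula agrees with $\kappa$ to first order in $r^d$, but (P3) gives $\kappa\sim e^{-V_dr^d}$ at large $r$. The idea of counting modes by merging clusters comes from the renormalization scheme of Ref. [3]. A competition between traps and diffusion like that in Eq. (4) is known for lattices with power-law conductances [17].

The proof needs a quantitative form of coarse graining. Fix radii $R\le s$ and a length $t\ge\max(1,2s)$. Tile space with cubic cells of side $t$, and group them into cubic blocks of side $b$. For a cell $\Delta$, let $\tilde\Delta$ be the concentric cube of side $5t$. Call a component *large* if its diameter is at least $t/2$. The cell is *regular* if:

1. $n(\tilde\Delta)\le2(5t)^d$;
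2. the $R$-graph on $X\cap\Delta$ has a large component;
3. the $R$-graph and the $s$-graph on $X\cap\tilde\Delta$ each have only one large component.

A block is regular if all its cells are. Appendix A proves the next two lemmas.

**Lemma 1.** *Let $\bar u_B$ be the mean of $u$ over $B\cap X_s^\infty$. For any family of regular blocks,*

$$
\sum_B\sum_{x\in B\cap X_s^\infty}|u(x)-\bar u_B|^2\le\Gamma\,\mathcal E(u),\qquad \Gamma=Ct^{2d}\big(b^2e^{\beta R}+e^{\beta s}\big). \tag{6}
$$

*Only springs inside the cubes $\tilde\Delta$ of these blocks are needed on the right.*

**Lemma 2.** *For each $\eta\in(0,1/4)$ there is an integer $J$ with the following property. If $r\ge1$, $R=\eta r$, $s=(1-\eta)r$ and $t=Jr$, a cell is irregular with probability at most $Ce^{-4V_dr^d}$.*

*Proof of Theorem 1.* At its continuity points, $N$ is the limiting mean number of eigenvalues of $H_{\Lambda_M}$ per unit volume. The claims are stable under small changes of $r$, so we may count eigenvalues in large cubes.

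For lower bounds we use trial functions. Suppose $u_1,\dots,u_n$ are nonzero, have disjoint supports and satisfy $2\mathcal E(u_i)\le\lambda\|u_i\|^2$. A spring touches at most two supports, so $\mathcal E(u)\le\lambda\|u\|^2$ on their span. There are then at least $n$ eigenvalues in $[0,\lambda]$.

(a) For $s>r$, the indicator of a finite $s$-cluster $\mathcal C$ has energy at most

$$
e^{-\beta s}\sum_{x\in\mathcal C,\;y\notin\mathcal C}e^{s-|x-y|}.
$$

The sum is finite and independent of $\beta$, so $\liminf N\ge\kappa(s)$.

For $s<r$ we have $H_\Lambda\ge e^{-\beta s}H_\Lambda^{(s)}$, where $H^{(s)}$ has unit springs on the $s$-graph. Hence $N(e^{-\beta r})\le N^{(s)}(e^{-\beta(r-s)})\to N^{(s)}(0)$. This limit is $\kappa(s)$, because the kernel of $H^{(s)}$ is spanned by indicators of finite clusters. Finally, adding an edge removes at most one cluster, so $|\kappa(r)-\kappa(s)|\le\frac12V_d|r^d-s^d|$. Let $s\to r$.

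(b) *Lower bounds.* With probability $e^{-V_ds^d}$, no other mass lies within $s=(1+\eta)r$ of the origin. Independently, the longer springs at the origin have mean total stiffness at most $Cs^{d-1}e^{-\beta s}=o(\lambda)$. Single-site trial functions therefore give $N\ge\frac12e^{-V_d(1+\eta)^dr^d}$ for large $r$.

Next take $u(x)=\operatorname{dist}(x,B^c)$ for each cube $B$ in a tiling of side $b$. Its mean energy is at most $Cb^d$, and $\|u\|^2\ge cb^{d+2}$ with probability at least $3/4$ when $b$ is large. By Markov's inequality, $u$ is admissible with probability at least $1/2$ for $b=C\lambda^{-1/2}$. Thus $N\ge c\lambda^{d/2}$.

*Upper bound.* Take $R,s,t$ from Lemma 2. Put

$$
\mu=\min\{V_dr^d,\ (1-2\eta)d\beta r/2\},
$$

and let $b$ be the largest multiple of $t$ not exceeding $e^{\mu/d}$. For large $r$, uniformly in $\beta$,

$$
\Gamma\le Cr^{2d}e^{(1-\eta)\beta r}<1/\lambda.
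$$

A block is irregular with probability at most $Cb^de^{-4V_dr^d}\le Ce^{-3V_dr^d}$.

Require $u$ to vanish outside $X_s^\infty$, on irregular blocks, and on blocks within distance $2t$ of the boundary of $\Lambda_M$. Require also $\bar u_B=0$ on the remaining blocks. By Lemma 1, every nonzero such $u$ has energy greater than $\lambda\|u\|^2$. The number of eigenvalues in $[0,\lambda]$ is therefore at most the number of constraints. Counting masses in irregular blocks by the Cauchy–Schwarz inequality, we obtain

$$
N(\lambda)\le b^{-d}+[1-\theta(s)]+Ce^{-3V_dr^d/2}. \tag{7}
$$

Now use (P3) and let $\eta\to0$. ∎

## IV. Structure of the eigenmodes above the percolation frequency

Let $Q_\lambda(x,y)$ be the supremum of $|h(H)_{xy}|$ over Borel functions $|h|\le1$ that vanish on $[0,\lambda]$. If the mass at $x$ is displaced and released, $Q_\lambda(x,y)$ bounds the amplitude that modes above $\lambda$ ever deliver to $y$. We define the *range* of these modes by

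$$
\ell(\lambda)^2=\mathbb E_0\sum_y|y|^2Q_\lambda(0,y). \tag{8}
$$

A finite range implies dynamical localization.

**Theorem 2.** *There is a constant $L_*=L_*(d)$ with the following property. Let $0<R<r_c$, and suppose that $L_0\ge\max(L_*,\beta^2)$ satisfies*

$$
\mathbb P_0\big(D_R>L_0^{1/8}\big)\le L_0^{-12d}. \tag{9}
$$

*Put $\lambda_0=L_0^{17d}e^{-\beta R}$. Almost surely, the spectrum in $(\lambda_0,\infty)$ is pure point and its eigenfunctions decay exponentially. Moreover, $\ell(\lambda_0)^2\le CL_0^{d+2}$.*

Condition (9) makes $L_0$ a power of the percolation length at radius $R$.

**Corollary.** *(a) Fix $0<r<r_c$. For small $\varepsilon$, all modes with $\omega^2>e^{-r/\varepsilon}$ are exponentially localized, and $\ell(e^{-r/\varepsilon})\le C\varepsilon^{-(d+2)}$.*

*(b) For $d=2$ there is $A<\infty$ such that, for small $\varepsilon$, all modes with $\omega>\varepsilon^{-A}\omega_c$ are exponentially localized, with range at most $\varepsilon^{-A}$.*

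For (a), choose $R\in(r,r_c)$ and $L_0=\beta^2$, and use (P1). For (b), choose $R=r_c-\varepsilon$ and $L_0=\beta^{16/\alpha}$, and use (P4).

The proof of Theorem 2 begins with a bound on resonances, known as a Wegner estimate [18]. Moving one mass stiffens some springs and softens others, but dilating the whole sample softens them all. Dilations have served this purpose in other models [19].

**Lemma 3.** *For $L\ge1$, $\lambda>0$ and $\eta\le1/2$,*

$$
\mathbb P\big(\operatorname{dist}(\lambda,\operatorname{spec}H_{\Lambda_L})\le\eta\lambda\big)\le CL^{4d}\eta.
$$

*Proof.* The zero eigenvalue cannot contribute, so condition on there being $n\ge2$ masses. Write $x_i=a\hat x_i$, where $a=\max_i|x_i|_\infty/L$. The variable $a\in(0,1)$ is independent of $(\hat x_i)$ and has density $nd\,a^{nd-1}\le nd$.

Let $\hat\delta$ and $\delta$ be the smallest spacings of $(\hat x_i)$ and $(x_i)$, so that $\hat\delta\ge\delta$. Increasing $a$ by $a'$ multiplies every spring by at most $e^{-\beta\hat\delta a'}$. By the min–max principle, the same holds for every positive eigenvalue $\lambda_j$. The values of $a$ with $|\ln(\lambda_j/\lambda)|\le2\eta$ therefore fill an interval of length at most $4\eta/(\beta\hat\delta)$.

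Summing over $j$ bounds the probability by $4d\eta\,\mathbb E[n^2/\delta]$. Since $d\ge2$, we have $\mathbb E[1/\delta\mid n]\le n^2\,\mathbb E|x_1-x_2|^{-1}\le Cn^2$. Finally, $\mathbb En^4\le CL^{4d}$. ∎

Write $G_\Lambda=(H_\Lambda-\lambda)^{-1}$. A cube of half-side $L$ is *good at $\lambda$ with rate $m$* if $G_\Lambda$ exists and

$$
|G_\Lambda(x,y)|<\exp\big(L^{3/4}-m|x-y|\big)\quad\text{for all }x,y\in X\cap\Lambda. \tag{10}
$$

Otherwise it is *bad*. Set

$$
L_{p+1}=L_p^{3/2},\qquad m_0=L_0^{-1/8},\qquad m_{p+1}=m_p-4L_p^{-1/4}.
$$

For large $L_*$, every $m_p$ lies in $[m_0/2,1/2]$. We claim that for all $p\ge0$ and $\lambda\ge\lambda_0$,

$$
\mathbb P\big(\Lambda_{L_p}\text{ is bad at }\lambda\text{ with rate }m_p\big)\le L_p^{-10d}. \tag{11}
$$

Percolation enters only at $p=0$. Put $L=L_0$, $D=L^{1/8}$ and $\eta=L^{-15d}$. By Eq. (9), Lemma 3 and the Poisson tail bound, the following hold outside an event of probability $CL^{-11d}<L^{-10d}$:

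- every $R$-cluster meeting $\Lambda=\Lambda_L$ has diameter at most $D$;
- $n(\Lambda)\le2|\Lambda|$;
- $\|G_\Lambda\|\le1/(\eta\lambda)$, where $\eta\lambda\ge L^{2d}e^{-\beta R}$.

We apply the Combes–Thomas argument [20] with a weight that is constant on clusters, so that the stiff springs drop out. Fix $y$, and let $f(x)$ be the distance from $y$ to the $R$-cluster of $x$, divided by $D$. Then

$$
f(y)=0,\qquad f(x)\ge\frac{|x-y|}D-1,\qquad |f(x)-f(x')|\le\frac{|x-x'|}D+1.
$$

The entries of $e^fH_\Lambda e^{-f}-H_\Lambda$ vanish within a cluster. Between clusters $|x-x'|>R$, so they are at most $e^{1-(\beta-1/D)|x-x'|}\le e^{2-\beta R}$ in modulus. The norm of this matrix is therefore at most $n(\Lambda)e^{2-\beta R}\le\eta\lambda/2$.

A Neumann series now gives $\|e^fG_\Lambda e^{-f}\|\le2/(\eta\lambda)\le e^{\beta R}$. Hence

$$
|G_\Lambda(x,y)|\le\exp(\beta R+1-|x-y|/D).
$$

Since $\beta\le L^{1/2}$, this implies Eq. (10) with $m=m_0$.

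Appendix B proves Eq. (11) for all $p$, and Appendix C deduces Theorem 2 from it.

## V. Sound and the position of the localization threshold

To see what happens below $\omega_c$, we decompose a plane wave into eigenmodes. Let $\phi(x)=e^{ik\cdot x}$ on $X\cap\Lambda_M$ and $\phi=0$ elsewhere. Define the probability measure

$$
S_k^M(I)=|\Lambda_M|^{-1}\,\mathbb E\|\mathbf 1_I(H)\phi\|^2.
$$

If $h$ is bounded and $\mathbb E_0\sum_y|h(H)_{0y}|<\infty$, stationarity and dominated convergence give

$$
\lim_{M\to\infty}\int h\,dS_k^M=\mathbb E_0\sum_yh(H)_{0y}\,e^{ik\cdot y}. \tag{12}
$$

This applies to $h(\lambda)=e^{-\tau\lambda}$, whose kernel is substochastic. The first moments of $S_k^M$ are bounded, so these measures converge weakly to a probability measure $S_k$. It is the normalized dynamic structure factor, in the variable $\omega^2$.

**Theorem 3.** *Fix $r>r_c$.*

*(a) Let $|k|=e^{-\beta(r-r_c)/2}$. For fixed $s>0$,*

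$$
\lim_{\varepsilon\to0}S_k\big((e^{-\beta s},\infty)\big)=\begin{cases}0,&s<r,\\ \theta(s),&s>r.\end{cases} \tag{13}
$$

*(b) The range of the modes satisfies*

$$
\liminf_{\varepsilon\to0}\ \varepsilon\ln\ell(e^{-r/\varepsilon})\ge\frac{r-r_c}2. \tag{14}
$$

The jump at $s=r$ in Eq. (13) is the sound branch. It lies at $\omega/|k|=\omega_c\,e^{o(1/\varepsilon)}$ and carries weight $\theta(r)$. The remaining weight is spread over lower frequencies.

Together, the Corollary and Eq. (14) locate the threshold. The range is at most polynomial in $1/\varepsilon$ for $r<r_c$, and at least exponential for $r>r_c$.

*Proof.* For a vector depending on $M$, write $[u]^2=\limsup_M|\Lambda_M|^{-1}\mathbb E\|u\|^2$. Define the energy per unit volume $\bar{\mathcal E}(u)$ in the same way. Springs crossing the boundary of $\Lambda_M$ do not contribute to it when $|u|\le1$. With $\Pi_s$ the spectral projection onto $(e^{-\beta s},\infty)$,

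$$
[\Pi_su]\le[u-\psi]+\big(e^{\beta s}\,\bar{\mathcal E}(\psi)\big)^{1/2} \tag{15}
$$

for every trial vector $\psi$. As in Ref. [21], we use trial vectors that are constant on clusters. Let $\phi_s^\infty$ be the restriction of $\phi$ to $X_s^\infty$, so that $[\phi_s^\infty]^2=\theta(s)$.

*Step 1: if $s<r$, then $[\Pi_s\phi]\to0$.* Choose $R<r_c$ with $r_c-R<r-s$. On $\Lambda_M$ put $\psi(x)=e^{ik\cdot\pi(x)}$, where $\pi(x)$ is the center of mass of the $R$-cluster of $x$. By (P1), $[\phi-\psi]^2\le k^2\,\mathbb E_0D_R^2\to0$. Only springs longer than $R$ are stretched, so

$$
\bar{\mathcal E}(\psi)\le Ck^2\,\mathbb E_0\sum_{|y|>R}K_{0y}\big(|y|^2+D_R^2\big)\le Ck^2e^{-\beta R}.
$$

The last step uses $K_{0y}\le e^{-\beta R}e^{R-|y|}$ and the Cauchy–Schwarz inequality. Since $k^2e^{\beta(s-R)}\to0$, Eq. (15) gives the claim.

*Step 2: if $s'>s>r$, then $[\Pi_s(\phi-\phi_{s'}^\infty)]\to0$.* Define $\psi$ as before on finite $s'$-clusters, and set it to zero on $X_{s'}^\infty$. The squared approximation error is at most $\mathbb E_0[\min(4,k^2D_{s'}^2);D_{s'}<\infty]$, which tends to zero. Also $\bar{\mathcal E}(\psi)\le Ce^{-\beta s'}$. Apply Eq. (15) again.

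*Step 3: if $s>s'>r$, then $[(1-\Pi_s)\phi_{s'}^\infty]\to0$.* By isotropy, take $k$ along a coordinate axis. Choose $R\in(r_c,r)$ with $R-r_c<s'-r$. Apply Lemma 1 with radii $R$ and $s'$, block side $b=2\pi/|k|$, and a cell side $t\in[\beta^2,2\beta^2]$ dividing $b$. Then $\Gamma\le C\beta^{4d}e^{\beta s'}$. By (P2), a block is irregular with probability at most $Cb^de^{-c\beta^2}\to0$.

Take $\Lambda_M$ to be a union of blocks. On regular blocks let $w=\phi-\bar\phi_B$ at the masses of $X_{s'}^\infty$, and put $w=0$ everywhere else. Each block spans one full wavelength. The ergodic theorem for $X_{s'}^\infty$, applied to a fixed number of thin slices of the block, therefore gives

$$
b^{-d}\,\mathbb E\Big|\sum_{x\in B\cap X_{s'}^\infty}e^{ik\cdot x}\Big|\to0.
$$

Since $|\bar\phi_B|\le1$ and irregular blocks are rare, $[\phi_{s'}^\infty-w]\to0$.

Put $u=(1-\Pi_s)w$. The vector $w$ has zero sum on each block, so Lemma 1 yields

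$$
\|u\|^2=\langle w,u\rangle\le\|w\|\sqrt{\Gamma\,\mathcal E(u)}\le\|w\|\,\|u\|\sqrt{\Gamma e^{-\beta s}}.
$$

As $\Gamma e^{-\beta s}\to0$, the claim follows.

Step 1 gives the first line of Eq. (13). Step 2 gives $\limsup[\Pi_s\phi]^2\le\theta(s')$ for $s'>s$. Step 3 gives $\limsup[(1-\Pi_s)\phi]^2\le1-\theta(s')$ for $r<s'<s$. These bounds pass to the weak limit $S_k$ after an arbitrarily small shift of $s$. Continuity of $\theta$ completes (a).

For (b), choose $r_c<r'<s<r$ and $|k|=e^{-\beta(r'-r_c)/2}$. Take a continuous $h$ with $0\le h\le1$ that vanishes on $[0,e^{-\beta r}]$ and equals one above $e^{-\beta s}$. If $\ell=\ell(e^{-\beta r})$ is infinite, there is nothing to prove. Otherwise Eq. (12) applies.

A uniform displacement stretches no spring, so $S_0$ is concentrated at zero and $\int h\,dS_0=0$. Subtracting Eq. (12) at $k=0$, and using (a), gives

$$
\theta(s)-o(1)\le\int h\,dS_k=\mathbb E_0\sum_yh(H)_{0y}\big(\cos(k\cdot y)-1\big)\le\tfrac12k^2\ell^2.
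$$

Take logarithms and let $r'\to r$. ∎

## VI. Connection to amorphous solids and simulations

The remarks in this section are interpretations, not further theorems.

Between $\omega_D$ and $\omega_c$ the network responds acoustically, while its mode count is dominated by weakly attached clusters. A scattering experiment could therefore see sound at frequencies where the specific heat shows no Debye law. Reference [1] noticed such isolated modes and removed them from its numerical analysis. Equation (5) says how low the frequency must be before they are negligible in the density of states.

The weight $\theta(r)$ suggests that only this fraction of the mass takes part in a sound wave. One then expects a squared speed $\sigma/\theta(r)$, where $\sigma$ is the static stiffness, so that the speed varies logarithmically with frequency. Theorem 3 does not resolve the sound branch finely enough to prove this.

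Equation (14) also holds in $d=2$. Even if all planar modes are eventually localized, their range changes exponentially at $\omega_c$. This may explain the apparent two-dimensional transition in the finite-size data of Ref. [1].

## VII. Conclusions

The strongly disordered network has two characteristic frequencies. At $\ln\omega_c=-r_c/2\varepsilon$, localization with a polynomially bounded range ends and a sound branch appears. The Debye exponent emerges only at the much lower frequency of Eq. (5).

We have not proved that modes below $\omega_c$ are infinitely extended for $d\ge3$, or that they are localized for $d=2$. We have also not determined the power of $\varepsilon$ multiplying $\omega_c$, and Eq. (4) gives the Debye exponent without its prefactor.

## Appendix A: Coarse-graining estimates

*Proof of Lemma 1.* Put $n_*=2(5t)^d$. In each cell choose a mass $x_\Delta$ in a large $R$-component of $X\cap\Delta$. Let $\mathcal E_{\tilde\Delta}$ be the energy of the springs inside $\tilde\Delta$.

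For neighboring cells $\Delta,\Delta'$, both chosen masses belong to the unique large $R$-component in $\tilde\Delta$. They are joined by a simple path of at most $n_*$ springs, each of stiffness at least $e^{-\beta R}$. The Cauchy–Schwarz inequality gives

$$
|u(x_\Delta)-u(x_{\Delta'})|^2\le n_*e^{\beta R}\,\mathcal E_{\tilde\Delta}(u).
$$

If $x\in\Delta\cap X_s^\infty$, its $s$-component in $\tilde\Delta$ has diameter at least $2t-s$. It is therefore large and contains $x_\Delta$, so

$$
|u(x)-u(x_\Delta)|^2\le n_*e^{\beta s}\,\mathcal E_{\tilde\Delta}(u).
$$

Let $a$ be the average of $u(x_\Delta)$ over the cells of a block. The Poincaré inequality for a lattice cube bounds $\sum_\Delta|u(x_\Delta)-a|^2$ by $C(b/t)^2$ times the sum of squared neighbor differences. Each cell has at most $n_*$ masses. Hence

$$
\sum_{x\in B\cap X_s^\infty}|u(x)-a|^2\le Cn_*^2\big(b^2e^{\beta R}+e^{\beta s}\big)\sum_{\Delta\subset B}\mathcal E_{\tilde\Delta}(u).
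$$

Replacing $a$ by $\bar u_B$ only lowers the left side. Each spring lies in at most $5^d$ of the cubes $\tilde\Delta$, so summing over blocks proves Eq. (6). ∎

*Proof of Lemma 2.* Choose integers $j\ge2\sqrt d/\eta$, $q\ge4V_dj^d$ and $J\ge2\sqrt d\,q$. Divide $\tilde\Delta$ into boxes of side $r$. Call a box *full* if each of its $j^d$ subcubes of side $r/j$ contains a mass. Masses in adjacent subcubes are within distance $R$.

Boxes are independent, and each fails to be full with probability at most $j^de^{-(r/j)^d}$. Outside an event of probability $Ce^{-4V_dr^d}$, fewer than $q$ boxes fail. Condition 1 also holds outside an event of that probability, by the Poisson tail bound.

A *slab* is a layer of boxes across $\tilde\Delta$, normal to a coordinate axis. Among any $q$ parallel slabs, one consists entirely of full boxes. The masses in such a full slab are $R$-connected. Full slabs exist in every orientation, and slabs of different orientations intersect. Since $d\ge2$, all full slabs belong to a single $R$-component.

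A path with steps at most $s<r$ cannot skip a slab. A large component therefore visits at least $J/(2\sqrt d)\ge q$ parallel slabs, one of which is full. This proves condition 3. A full slab passing through $\Delta$ gives condition 2. ∎

## Appendix B: Induction on length scales

We adapt multiscale analysis [22], in its fixed-energy form with one bad region, to springs of unbounded range.

**Lemma 4.** *Let $\Lambda$ have half-side $L=L_p$ and be good at $\lambda$ with rate $m=m_p$. Put $m'=m_{p+1}$. Let $Y$ consist of the masses in a larger cube, or of all of $X$. Suppose that $u$ is bounded on $Y$ and solves $(H_Y-\lambda)u=0$ on $X\cap\Lambda$. If $x\in X\cap\Lambda$ is at distance at least $L/2$ from $Y\setminus\Lambda$, then*

$$
|u(x)|\le\sum_vT_x(v)|u(v)|,\qquad \sum_vT_x(v)\,e^{m'|x-v|}\le2Ze^{-L^{3/4}}. \tag{B1}
$$

*Here $T_x\ge0$ does not depend on $\lambda$ or $u$, and $Z=\sum_{y\in X\cap\Lambda}\sum_{w\in Y}e^{-|y-w|/2}$.*

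*Proof.* Separating the springs that leave $\Lambda$ gives

$$
u(x)=-\sum_{y\in X\cap\Lambda}\ \sum_{w\in Y\setminus\Lambda}G_\Lambda(x,y)K_{yw}[u(y)-u(w)].
$$

Define $T_x$ by assigning, for each pair $(y,w)$, the weight $e^{L^{3/4}-m|x-y|}K_{yw}$ to both $y$ and $w$. The length $\zeta=|x-y|+|y-w|$ is at least each of $|x-y|$, $|x-w|$ and $L/2$. Since $\beta\ge m+1/2$, the weight is at most $e^{L^{3/4}-m\zeta}e^{-|y-w|/2}$. Finally, $(m-m')\zeta\ge2L^{3/4}$. ∎

Assume Eq. (11) at scale $L=L_p$, and let $\Lambda'$ have half-side $L^{3/2}$. Choose $CL^{d/2}$ subcubes of half-side $L$, with centers on a grid of mesh at most $L/2$, including cubes that touch the faces of $\Lambda'$. Every $x\in\Lambda'$ then lies in one of them at distance at least $L/2$ from the rest of $\Lambda'$.

We exclude three events.

- Two disjoint subcubes are bad. By independence, this has probability at most $CL^dL^{-20d}$.
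- $n(\Lambda')>2|\Lambda'|$. This has probability at most $e^{-c|\Lambda'|}$.
- $\|G_{\Lambda'}\|>e^L$. Since $\lambda\ge e^{-\beta r_c}\ge e^{-L/2}$, Lemma 3 bounds its probability by $CL^{6d}e^{-L/2}$.

Their total probability is below $L^{-15d}=L_{p+1}^{-10d}$.

Outside these events, all bad subcubes lie in one cube $U$ of diameter $g=6\sqrt d\,L$. Also $Z\le n(\Lambda')^2$, so the last bound in Eq. (B1) is at most $1/2$. Write $G=G_{\Lambda'}$ and define

$$
\rho(x,y)=\min\{|x-y|,\ \operatorname{dist}(x,U)+\operatorname{dist}(y,U)\},\qquad W=\max_{x,y}e^{m'\rho(x,y)}|G(x,y)|.
$$

The function $\rho$ is 1-Lipschitz in each argument, and $\rho\ge|x-y|-g$.

Suppose that the maximum is attained where $\rho(x,y)>g$. One of the two points lies outside $U$, and by symmetry we may call it $x$. Its subcube is good and does not contain $y$. Applying Lemma 4 to $G(\cdot,y)$ gives $W\le W/2$, which is impossible.

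The maximum is thus attained where $\rho\le g$, and $W\le e^{g+L}$. It follows that

$$
|G(x,y)|\le e^{2g+L-m'|x-y|}.
$$

Since $2g+L<L^{9/8}=L_{p+1}^{3/4}$, the cube $\Lambda'$ is good with rate $m_{p+1}$. This proves Eq. (11).

## Appendix C: From Green functions to eigenmodes

We first pass from one frequency to all frequencies. Reductions of this kind appear in Ref. [23]; here it suffices to count endpoints.

For a cube of half-side $L=L_p$ containing $n$ masses, the set of bad $\lambda\ge\lambda_0$ is closed. Each boundary point is $\lambda_0$, an eigenvalue, or a point where equality holds in Eq. (10). Each $G_\Lambda(x,y)$ is a rational function of $\lambda$ of degree at most $n$ that vanishes at infinity. There are therefore at most $1+n+2n^3$ boundary points.

If the bad sets of two disjoint cubes intersect, the smallest common point is a boundary point of one of them. The boundary points for one cube are independent of the other cube. Applying Eq. (11) at each of them gives

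$$
\mathbb P(\text{both cubes are bad at some }\lambda\ge\lambda_0)\le CL^{3d}L^{-10d}=CL^{-7d}. \tag{C1}
$$

*Range of the modes.* We use the Bessel inequality argument of Refs. [23,24]. Let $z\in\mathbb Z^d$ satisfy $3L_p<|z|_\infty\le3L_{p+1}$, and put $L=L_p$. Let $x$ and $y$ be masses in the unit cubes centered at $0$ and $z$.

Outside the event in Eq. (C1), one of $\Lambda_L(0)$ and $\Lambda_L(z)$ is good at each eigenvalue $\lambda_j>\lambda_0$ of $H_{\Lambda_M}$, for all large $M$. The orthonormal eigenvectors satisfy $\sum_j|\psi_j(v)\psi_j(v')|\le1$ for all $v,v'$. Lemma 4 therefore gives

$$
\sum_{\lambda_j>\lambda_0}|\psi_j(x)\psi_j(y)|\le\sum_vT_x(v)+\sum_vT_y(v)\le2(Z_0+Z_z)e^{-L^{3/4}},
$$

where $Z_0$ and $Z_z$ are the sums $Z$ for the two cubes, taken with $Y=X$.

The quantity $Q_{\lambda_0}(x,y)$ is the total variation of a spectral measure on an open interval. It is lower semicontinuous under strong resolvent convergence [25], so it obeys the same bound. On the exceptional event we use $Q_{\lambda_0}\le1$. Since $\mathbb EZ^2\le CL^{2d}$, the Cauchy–Schwarz inequality yields

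$$
\mathbb E\sum_{x,y}Q_{\lambda_0}(x,y)\le CL^{-7d/2}\le C|z|^{-7d/3},
$$

where the sum runs over the two unit cubes.

For $d\ge2$ this is summable against $|z|^2$. The terms with $|z|_\infty\le3L_0$ contribute at most $CL_0^{d+2}$, which proves the bound on $\ell$. In particular, $\sum_yQ_{\lambda_0}(x,y)^2<\infty$ for every $x$, almost surely. The RAGE theorem [25] then excludes continuous spectrum in $(\lambda_0,\infty)$.

*Exponential decay.* By Eq. (C1), Markov's inequality and the Borel–Cantelli lemma, two statements hold almost surely for all large $p$ and all $z\in\mathbb Z^d$ with $3L_p\le|z|_\infty\le17L_{p+1}$. The cubes $\Lambda_{L_p}(0)$ and $\Lambda_{L_p}(z)$ are never bad at the same $\lambda\ge\lambda_0$. Both also satisfy $2Ze^{-L_p^{3/4}}\le1/p$.

Let $\psi$ be an eigenfunction with eigenvalue $\lambda>\lambda_0$. If $\Lambda_{L_p}(0)$ were good for infinitely many $p$, Lemma 4 would force $\psi=0$. So for large $p$ all the surrounding cubes are good.

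Let $\Omega=\{4L_p\le|x|_\infty\le16L_{p+1}\}$, and put

$$
W=\sup_x\,e^{m_{p+1}\operatorname{dist}(x,\Omega^c)}|\psi(x)|<\infty.
$$

By Lemma 4, the weighted function is at most $W/2$ on $\Omega$. Hence $W\le\|\psi\|_\infty$. For $8L_p\le|x|_\infty\le8L_{p+1}$ we have $\operatorname{dist}(x,\Omega^c)\ge|x|_\infty/2$, and so

$$
|\psi(x)|\le\|\psi\|_\infty\,e^{-m_0|x|_\infty/4}.
$$

These shells cover all sufficiently distant masses. This completes the proof of Theorem 2. ∎
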